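\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbf{E}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Sharp forms of a Maclaurin type inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao proved that the elementary symmetric means of $n$ real numbers of arbitrary sign satisfy
$$ |s_\ell|^{\frac1\ell} \leq C \max_{j=k,k+1} (\ell/j)^{1/2} |s_j|^{\frac1j} \qquad (1 \leq k<\ell \leq n)$$
with $C = 160e^7$. We show that the optimal constant is $C=\sqrt3$, and that the optimal constant for a given $k$ tends to $\sqrt e$ as $k\to\infty$. We also prove a quadratic inequality for $s_k,s_{k+1}$ which becomes an equality for balanced vectors of signs, and a version of Tao's inequality which takes $n$ into account and has constant $1+o(1)$ as $k \to \infty$.
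\end{abstract}

\maketitle

\section{Introduction}

For $y=(y_1,\dots,y_n)\in\R^n$, the elementary symmetric functions $S_k=S_k(y)$ and means $s_k=s_k(y)$ are defined by
\begin{equation}\label{poly}
P_y(z) \coloneqq \prod_{i=1}^n (1+y_iz) = \sum_{k=0}^n S_k z^k = \sum_{k=0}^n \binom nk s_k z^k.
\end{equation}
As in \cite{tao}, tuples $(s_0,\dots,s_n)$ arising in this way are called \emph{attainable}. They obey Newton's inequality $s_{k-1}s_{k+1}\leq s_k^2$ for $1\leq k<n$, and Rosset's inequality \cite{rosset}
\begin{equation}\label{rosset}
4(s_k^2-s_{k-1}s_{k+1})(s_{k+1}^2-s_ks_{k+2}) \geq (s_ks_{k+1}-s_{k-1}s_{k+2})^2
\end{equation}
for $1\leq k\leq n-2$. When the $y_i$ are non-negative, one also has Maclaurin's inequality, which says that $s_k^{1/k}$ is non-increasing in $k$.

The basic obstruction to Maclaurin's inequality for general $y$ is the \emph{balanced vector}, for which $n$ is even and $P_y(z)=(1-z^2)^{n/2}$. Here $s_k=0$ for odd $k$, while for even $k$ the magnitude of $s_k$ is
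\begin{equation}\label{sigma}
\sigma_{n,k} \coloneqq \frac{\binom{n/2}{k/2}}{\binom nk} = \frac{\Gamma(\frac{k+1}2)\Gamma(\frac{n-k+1}2)}{\sqrt\pi\,\Gamma(\frac{n+1}2)}.
\end{equation}
We use \eqref{sigma} to define $\sigma_{n,k}$ for all $0\leq k\leq n$, interpreting binomial coefficients through the Gamma function. The two expressions agree by the duplication formula.

Thus a single mean does not control the later ones. Gopalan and Yehudayoff \cite{gy} discovered that two consecutive means do; see also \cite{dhh,mrt}. Confirming a conjecture of Chin Ho Lee, Tao \cite{tao} found the correct order of magnitude:
\begin{equation}\label{tao-ineq}
|s_\ell|^{\frac1\ell} \leq C \max_{j=k,k+1}\left(\frac\ell j\right)^{1/2}|s_j|^{\frac1j}
\end{equation}
for $1\leq k<\ell\leq n$, with $C=160e^7\approx175461$. We know of no later improvement of this constant. For centred vectors, that is when $s_1=0$, finer bounds on $s_\ell$ in terms of $\sum_i |y_i|^2$ are due to Roos \cite{roos} and to Han and Niles-Weed \cite{hn1,hn2}. For real vectors these belong to the case $k=1$.

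Our main result determines the best constant in \eqref{tao-ineq}.

\begin{theorem}[Optimal constant]\label{thm-main}
The inequality \eqref{tao-ineq} holds with $C=\sqrt3$ for all attainable tuples and all $1\leq k<\ell\leq n$, and with no smaller constant. More precisely, if $C_k$ is the least constant that is valid for a given $k$ and all $\ell,n$, then
$$ C_1=\sqrt3, \qquad C_k<\sqrt3 \ \text{ for } k\geq2, \qquad \lim_{k\to\infty}C_k=\sqrt e.$$
\end{theorem}

Tao's argument is guided by the heuristic that the balanced vector is extremal. The next result shows that this is exactly true, for a suitable quadratic measure of the size of $(s_k,s_{k+1})$.

\begin{theorem}[Extremality of the balanced vector]\label{thm-exact}
Let $(s_0,\dots,s_n)$ be attainable with $|s_n|=1$, and let $2\leq k\leq n-2$. Then
\begin{equation}\label{exact}
s_k^2+\frac{n-k+1}{k-1}\,s_{k+1}^2 \geq \sigma_{n,k}^2.
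\end{equation}
When $n$ and $k$ are even, equality holds for the balanced vector.
\end{theorem}

\begin{remark}
By the symmetries in Lemma \ref{syms}, one may replace $n$ by any $\ell$ with $k+2 \leq \ell\leq n$, normalizing $|s_\ell|=1$. One also has the reflected inequality $s_k^2+\frac{k+1}{n-k-1}s_{k-1}^2\geq\sigma_{n,k}^2$, which is sharp for the pairs that begin with an odd index.

The weight in \eqref{exact} is close to the smallest possible. For even $n,k$, the example $P_y(z)=(1+z)^2(1-z^2)^{n/2-1}$ has $|s_k|=\frac{|n-2k|}n\sigma_{n,k}$ and $|s_{k+1}|=\frac{2(k+1)}n\sigma_{n,k}$, so no weight below $k(n-k)/(k+1)^2$ is admissible. We do not determine the least admissible weight, nor the exact value of $C_k$ for $k\geq2$.
\end{remark}

The constant in \eqref{tao-ineq} is dictated by the case $\ell=n$. For $\ell<n$ the shape of the inequality can itself be improved.

\begin{theorem}[Dependence on $n$]\label{thm-n}
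For all attainable tuples and all $1\leq k<\ell\leq n$,
\begin{equation}\label{n-ineq}
\left(\binom n\ell^{1/2}|s_\ell|\right)^{\frac1\ell} \leq \max_{j=k,k+1}\left(9j\binom nj^{1/2}|s_j|\right)^{\frac1j}.
\end{equation}
\end{theorem}

For the balanced vector and even $j\geq2$ one has $\frac2{e^2j}\leq\binom njs_j^2\leq1$, by \eqref{E-binom} below and Vandermonde's identity. Hence \eqref{n-ineq} is sharp up to a factor $1+O(\frac{\log(k+1)}k)$, uniformly for even $\ell$ and $n$.

\begin{remark}
Lee's formulation of the problem (see \cite[Remark 1.2]{tao}) is that the bounds $S_j^2\leq\theta^j/j!$ for $j=k,k+1$ imply $S_\ell^2\leq(C\theta)^\ell/\ell!$ for all $\ell>k$. We have $j!S_j^2=\binom njs_j^2\prod_{i<j}(n-i)$, and both $(\prod_{i<j}(n-i))^{1/j}$ and $(9j)^{1/j}$ decrease with $j$. So Theorem \ref{thm-n} gives this implication with $C=(9k)^{2/k}$, which tends to $1$ as $k\to\infty$.
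\end{remark}

We prove Theorem \ref{thm-n} first, without using \eqref{tao-ineq}. The proof adapts Gurvits' capacity method \cite{gurvits}, in which one follows an infimum through repeated differentiation. That method is designed for non-negative coefficients. To allow arbitrary signs we work with the maximum modulus of $P_y$ on circles, which turns out to have a concavity property.

For Theorems \ref{thm-main} and \ref{thm-exact} we pass to a minimizer of $s_k^2+\lambda s_{k+1}^2$. Lagrange multipliers have been applied to related problems in \cite{gy,hn1}, where they restrict the number of distinct coordinates. Our main use of them is different: they produce an exact identity, in which $1/P_y$ is integrated along the imaginary axis against an explicit kernel. Into this identity we insert the lower bound for $|P_y(ir)|$ from \cite[\S3]{tao}.

\section{Preliminary bounds}

We begin with the standard symmetries, in the form given in \cite[Lemma 2.1]{tao}.

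\begin{lemma}\label{syms}
If $(s_0,\dots,s_n)$ is attainable, then so are
\begin{itemize}
\item[(i)] $(s_0,ts_1,\dots,t^ns_n)$ for $t\in\R$;
\item[(ii)] $(1,s_{n-1}/s_n,\dots,s_0/s_n)$, provided that $s_n\neq0$;
\item[(iii)] $(s_0,\dots,s_\ell)$ for $1\leq\ell\leq n$.
\end{itemize}
\end{lemma}

Suppose that $|s_n(y)|=1$. The arithmetic-geometric mean (AM--GM) inequality gives
\begin{equation}\label{amgm}
ns_1^2-(n-1)s_2=\frac1n\sum_{i=1}^ny_i^2\geq1.
\end{equation}
As observed in \cite{tao}, Jensen's inequality for the convex function $t\mapsto\log(1+r^2e^t)$ gives
\begin{equation}\label{jensen}
|P_y(ir)|\geq(1+r^2)^{n/2}\qquad(r>0).
\end{equation}

Next we estimate $\sigma_{n,k}$. Put
$$ h_k\coloneqq\frac{2^{k/2}\Gamma(\frac{k+1}2)}{\sqrt\pi}=\frac{k!}{2^{k/2}\Gamma(\frac k2+1)}.$$
Log-convexity of $\Gamma$ gives $\Gamma(t+\frac12)\leq\sqrt t\,\Gamma(t)$, and the two sides are asymptotic as $t\to\infty$. Applying this $k$ times in \eqref{sigma}, we get
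\begin{equation}\label{sigma-h}
n^{k/2}\sigma_{n,k}\geq h_k,\qquad \lim_{n\to\infty}n^{k/2}\sigma_{n,k}=h_k.
\end{equation}
Stirling's bounds $1\leq\Gamma(t+1)/(\sqrt{2\pi t}\,(t/e)^t)\leq e^{1/(12t)}$ give
\begin{equation}\label{h-bound}
2(k/e)^ke^{-1/(3k)}\leq h_k^2\leq2(k/e)^ke^{1/(6k)}.
\end{equation}

For integers $a,b\geq0$ write $E(a,b)\coloneqq(a+b)^{a+b}/(a^ab^b)$, where $0^0=1$. By weighted AM--GM,
\begin{equation}\label{E-inf}
\inf_{R>0}\frac{(A+BR)^{a+b}}{R^a}=E(a,b)A^bB^a\qquad(A,B\geq0).
\end{equation}
The sequence $\omega(t)\coloneqq t!e^t/t^t$ is increasing, and $\omega(t)\leq e\sqrt t$ for $t\geq1$. Since $E(a,b)=\binom{a+b}a\omega(a)\omega(b)/\omega(a+b)$, we have
\begin{equation}\label{E-binom}
\binom{a+b}a\leq E(a,b)\leq\omega(a)\binom{a+b}a,
\end{equation}
the first inequality coming from the binomial theorem.

Finally, we record a consequence of \eqref{rosset}.

\begin{lemma}\label{good}
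Let $(s_0,\dots,s_n)$ be attainable and $1\leq k\leq n-2$. Then there is $j\in\{k,k+1\}$ with $-3s_j^2\leq s_{j-1}s_{j+1}\leq s_j^2$.
\end{lemma}

\begin{proof}
The upper bound is Newton's inequality. If the lower bound fails for both indices, then $s_ks_{k+1}\neq0$, and we can write $s_{k-1}s_{k+1}=-\alpha s_k^2$ and $s_ks_{k+2}=-\beta s_{k+1}^2$ with $\alpha,\beta>3$. Now \eqref{rosset} reads $4(1+\alpha)(1+\beta)\geq(\alpha\beta-1)^2$. This is impossible, because
$$4(1+\alpha)(1+\beta)<\tfrac{64}9\alpha\beta<(\tfrac89\alpha\beta)^2<(\alpha\beta-1)^2. \qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm-n}}

Let $\mathcal P_d$ be the set of products of $d$ real factors $\alpha_i+\beta_iz$. Equivalently, $\mathcal P_d$ consists of $0$ and the real polynomials of degree at most $d$ with only real zeros. For $P=\sum_j\binom djc_jz^j\in\mathcal P_d$, the operators
$$\partial_+P\coloneqq P'/d,\qquad\partial_-P\coloneqq P-zP'/d$$
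delete the first and the last entry of $(c_0,\dots,c_d)$ respectively. They are conjugate under reversal of the coefficients, and both map $\mathcal P_d$ to $\mathcal P_{d-1}$ by Rolle's theorem. When $a+b=d$, we define the normalized capacity
$$\kappa_{a,b}(P)\coloneqq\frac1{E(a,b)}\inf_{r>0}\ r^{-2a}\max_{|z|=r}|P(z)|^2.$$
Call a pair $A,B\geq0$ a \emph{majorant} of $P$ if $|P(z)|^2\leq(A+B|z|^2)^d$ for all $z\in\mathbb C$.

\begin{lemma}\label{majorant}
Let $P\in\mathcal P_d$ and $r>0$. Then $P$ has a majorant for which equality holds at some $z_0$ with $|z_0|=r$. Consequently
\begin{equation}\label{dual}
\kappa_{a,b}(P)=\inf\{A^bB^a:(A,B)\text{ is a majorant of }P\}.
\end{equation}
\end{lemma}

\begin{proof}
In the variables $X=\operatorname{Re}z$ and $R=|z|^2$ we have
$$|P(z)|^{2/d}=\prod_{i=1}^d(\alpha_i^2+2\alpha_i\beta_iX+\beta_i^2R)^{1/d}.$$
This is a geometric mean of non-negative affine functions on the convex set $\{X^2\leq R\}$, so it is concave there. Its maximum over $X$ is therefore a concave non-negative function of $R\in[0,\infty)$. A supporting line $A+BR$ of this function at $R=r^2$ has $A,B\geq0$, and is the required majorant. Now \eqref{dual} follows from \eqref{E-inf}.
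\end{proof}

\begin{lemma}\label{step}
Let $P\in\mathcal P_d$ and $a+b=d$. Then
\begin{align*}
\kappa_{a,b}(P)&\leq\frac{E(a-1,b)}{E(a-2,b)}\,\kappa_{a-1,b}(\partial_+P)&&\text{if }a\geq2,\\
\kappa_{a,b}(P)&\leq\frac{E(a,b-1)}{E(a,b-2)}\,\kappa_{a,b-1}(\partial_-P)&&\text{if }b\geq2.
\end{align*}
\end{lemma}

\begin{proof}
We may assume $P\neq0$. Fix $r>0$ and take $A,B,z_0$ from Lemma \ref{majorant}. The function $\log|P(z)|^2-d\log(A+B|z|^2)$ has a maximum at $z_0$, so
$$\frac{P'(z_0)}{P(z_0)}=\frac{dB\overline{z_0}}{A+Br^2}.$$
Together with \eqref{E-inf} and \eqref{dual}, this gives
$$\frac{|\partial_+P(z_0)|^2}{r^{2(a-1)}}=B^2\frac{(A+Br^2)^{d-2}}{r^{2(a-2)}}\geq E(a-2,b)A^bB^a\geq E(a-2,b)\kappa_{a,b}(P).$$
Taking the infimum over $r$ proves the first claim. The second follows in the same way from $|\partial_-P(z_0)|^2=A^2(A+Br^2)^{d-2}$.
\end{proof}

We can now prove \eqref{n-ineq}. The case $\ell=k+1$ is trivial, so let $\ell\geq k+2$. Take $j$ from Lemma \ref{good}, and put $b\coloneqq n-j\geq1$. Applying $\partial_+$ to $P_y$ a total of $j-1$ times, and then $\partial_-$ a total of $b-1$ times, leaves
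$$Q(z)=s_{j-1}+2s_jz+s_{j+1}z^2.$$
The factors in Lemma \ref{step} telescope, and we obtain
$$\kappa_{j,b}(P_y)\leq E(j-1,b)E(1,b-1)\kappa_{1,1}(Q).$$

If $s_{j-1}s_{j+1}\neq0$, then on the circle $|z|^2=|s_{j-1}/s_{j+1}|$ we have $Q(z)/z=2s_j+s_{j+1}(z\pm\overline z)$, where $\pm$ is the sign of $s_{j-1}s_{j+1}$. By the choice of $j$, the last term is either real of size at most $2|s_j|$, or imaginary of size at most $2\sqrt3|s_j|$. In both cases $|Q(z)/z|\leq4|s_j|$, so $\kappa_{1,1}(Q)\leq4s_j^2$. If $s_{j-1}s_{j+1}=0$, the same bound follows by sending $r$ to $0$ or $\infty$. Furthermore,
$$E(j-1,b)E(1,b-1)=\frac{(n-1)^{n-1}}{(j-1)^{j-1}(b-1)^{b-1}}=\frac{ejb}n\binom nj\frac{\omega(j-1)\omega(b-1)}{\omega(n-1)},$$
which is at most $e^2j^{3/2}\binom nj$. Therefore
$$\kappa_{j,n-j}(P_y)\leq4e^2j^{3/2}\binom njs_j^2.$$

Since $P_y(0)=1$, every majorant of $P_y$ has $A\geq1$. Hence $(A^{n-a}B^a)^{1/a}$ is non-increasing in $a$, and by \eqref{dual} so is $\kappa_{a,n-a}(P_y)^{1/a}$. Finally, Cauchy's estimate and \eqref{E-binom} give
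$$\binom n\ell s_\ell^2=\frac{S_\ell^2}{\binom n\ell}\leq e\sqrt\ell\,\kappa_{\ell,n-\ell}(P_y).$$
As $(e\sqrt t)^{1/t}$ decreases for $t\geq1$, we conclude that
$$\left(\binom n\ell s_\ell^2\right)^{\frac1\ell}\leq\left(e\sqrt j\,\kappa_{j,n-j}(P_y)\right)^{\frac1j}\leq\left(4e^3j^2\binom njs_j^2\right)^{\frac1j}.$$
Since $4e^3<81$, Theorem \ref{thm-n} follows. \qed

\section{Main argument}\label{main-sec}

Fix $1\leq k\leq n-2$ and $\lambda>0$, and write $m\coloneqq n-k-1\geq1$. We study the minimum of
$$F\coloneqq s_k^2+\lambda s_{k+1}^2\quad\text{on the manifold}\quad\{y\in\R^n:|s_n(y)|=1\}.$$
On a sublevel set of $F$, Theorem \ref{thm-n} bounds $s_\ell$ for $\ell>k$. By Lemma \ref{syms}(ii), the same theorem with $m$ in place of $k$ bounds $s_\ell$ for $\ell\leq k$. So the sublevel sets are compact, and a minimizer $y$ exists. Put $u\coloneqq s_k(y)$ and $v\coloneqq s_{k+1}(y)$. Theorem \ref{thm-n} with $\ell=n$ shows that $(u,v)\neq(0,0)$.

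Let $y^{(i)}\in\R^{n-1}$ be $y$ with its $i$th coordinate deleted, and set $w_i\coloneqq s_k(y^{(i)})$. Then
$$\sum_iw_i=nu,\qquad\sum_iy_iw_i=nv,$$
$$y_i\frac{\partial s_k}{\partial y_i}=u-\frac{n-k}nw_i,\qquad y_i\frac{\partial s_{k+1}}{\partial y_i}=\frac{k+1}ny_iw_i.$$
The Lagrange condition says that $y_i\,\partial F/\partial y_i$ does not depend on $i$. With $\xi\coloneqq(n-k)u$ and $\eta\coloneqq\lambda(k+1)v$, this means that $w_i(\xi-\eta y_i)$ is constant. Averaging over $i$ identifies the constant:
\begin{equation}\label{lagrange}
w_i(\xi-\eta y_i)=\xi u-\eta v\qquad(1\leq i\leq n).
\end{equation}

\begin{lemma}\label{identity}
With $P=P_y$, and integrating along the positive imaginary axis, we have
$$1=\binom{n-1}k\int_0^{i\infty}\frac{z^k}{P(z)}\cdot\frac{\xi u\,(k\xi z+(k+1)\eta)+\eta v\,((m+1)\xi z+m\eta)}{(\xi z+\eta)^2}\,dz.$$
\end{lemma}

\begin{proof}
For $t\in\mathbb C^n$ put $\Phi(t)\coloneqq\sum_{j\leq k}S_j(t)/\prod_l(1+t_l)$. The numerator equals $(1+t_i)\sum_{j<k}S_j(t^{(i)})+S_k(t^{(i)})$, so
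$$\frac{\partial\Phi}{\partial t_i}=-\frac{S_k(t^{(i)})}{(1+t_i)\prod_l(1+t_l)}.$$
As $z$ runs from $0$ to $i\infty$, the quantity $\Phi(zy)$ goes from $1$ to $0$, because $P$ has degree $n>k$. The chain rule therefore gives
$$1=\binom{n-1}k\int_0^{i\infty}\frac{z^k}{P(z)}\sum_{j=1}^n\frac{y_jw_j}{1+y_jz}\,dz.$$
By \eqref{lagrange},
$$(\xi z+\eta)\sum_j\frac{y_jw_j}{1+y_jz}=\sum_j\left(\xi w_j-\frac{\xi u-\eta v}{1+y_jz}\right)=n\eta v+(\xi u-\eta v)\frac{zP'(z)}{P(z)}.$$
We remove $P'$ by integrating by parts:
$$\int_0^{i\infty}\frac{z^{k+1}}{\xi z+\eta}\frac{P'(z)}{P(z)^2}\,dz=\int_0^{i\infty}\frac{z^k}{P(z)}\cdot\frac{k\xi z+(k+1)\eta}{(\xi z+\eta)^2}\,dz.$$
The boundary terms vanish, even if $\xi$ or $\eta$ is zero, because $1\leq k\leq n-2$. Collecting terms gives the claim.
\end{proof}

To estimate this integral, put $Z\coloneqq\binom{n-1}k\sigma_{n,k}=\frac{n-k}n\binom{n/2}{k/2}$ and define
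$$\E f\coloneqq nZ\int_0^\infty\frac{f(r)r^{k+1}\,dr}{(1+r^2)^{n/2+1}},\qquad\E'f\coloneqq kZ\int_0^\infty\frac{f(r)r^{k-1}\,dr}{(1+r^2)^{n/2}}.$$
The Beta integral shows that $\E1=1$. If $f$ and $r\frac{df}{dr}$ are $O(1+r)$, then
\begin{equation}\label{parts}
\E f=\E'\left(f+\frac rk\frac{df}{dr}\right),\qquad\E\big((1+r^{-2})f\big)=\frac nk\E'f,
\end{equation}
the first identity by integration by parts and the second by inspection. In particular $\E'1=1$ and $\E r^{-2}=(n-k)/k$. Let
$$x=x(r)\coloneqq\frac{\eta^2}{\xi^2r^2+\eta^2}\in[0,1],\qquad\text{so that}\qquad r\frac{dx}{dr}=-2x(1-x).$$
Setting $z=ir$ in Lemma \ref{identity}, and using the triangle inequality and \eqref{jensen}, we find
\begin{equation}\label{IJ}
\sigma_{n,k}\leq I|u|+J|v|,
\end{equation}
where
\begin{align*}
I&\coloneqq\frac1k\E'\sqrt{(1-x)\big(k^2(1-x)+(k+1)^2x\big)},\\
J&\coloneqq\frac1k\E'\Big(r\sqrt{x\big((m+1)^2(1-x)+m^2x\big)}\Big).
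\end{align*}

Write $\eps_j\coloneqq\frac1{4j(j+1)}$. For $j\geq1$ and $0\leq t\leq1$, AM--GM applied to $j+t=j(1-t)+(j+1)t$ gives
$$j^2(1-t)+(j+1)^2t=(j+t)^2+t(1-t)\leq(1+\eps_j)(j+t)^2.$$
We use this with $(j,t)=(k,x)$, and then apply \eqref{parts} with $f=\sqrt{1-x}$, for which $r\frac{df}{dr}=xf$. The result is
$$\frac I{\sqrt{1+\eps_k}}\leq\frac1k\E'\big((k+x)\sqrt{1-x}\big)=\E\sqrt{1-x}.$$
Likewise we use $(j,t)=(m,1-x)$ and $f=r\sqrt x$, for which again $r\frac{df}{dr}=xf$. Both identities in \eqref{parts} then give
$$\frac J{\sqrt{1+\eps_m}}\leq\frac1k\E'\big((n-k-x)f\big)=\E\big((1+r^{-2})f\big)-\E f=\E\frac{\sqrt x}r.$$
Since $(1+\eps_m)(n-k)=n-k+\frac1{4m}\leq n-k+1$, Cauchy--Schwarz yields
\begin{equation}\label{IJ-bounds}
I^2\leq(1+\eps_k)(1-\E x),\qquad J^2\leq\frac{n-k+1}k\,\E x.
\end{equation}

\begin{proposition}\label{near}
If $(s_0,\dots,s_n)$ is attainable, $|s_n|=1$ and $1\leq k\leq n-2$, then
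$$(1+\eps_k)s_k^2+\frac{n-k+1}k\,s_{k+1}^2\geq\sigma_{n,k}^2.$$
\end{proposition}

\begin{proof}
Choose $\lambda$ so that the left-hand side is $(1+\eps_k)F$. At the minimizer, the inequality follows from \eqref{IJ}, \eqref{IJ-bounds} and Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
For the upper bounds, Lemma \ref{syms} lets us assume $\ell=n$ and $|s_n|=1$. We need a lower bound on
$$T\coloneqq\max_{j=k,k+1}\frac nj|s_j|^{2/j},$$
since \eqref{tao-ineq} now says that $T\geq C^{-2}$. If $k=n-1$ then $T\geq1$, so assume $k\leq n-2$. If $k=1$, then \eqref{amgm} gives $1\leq T+2T$, whence $C_1\leq\sqrt3$.

For $k\geq2$, we insert $s_j^2\leq(jT/n)^j$ into Proposition \ref{near} and use \eqref{sigma-h} to get
\begin{equation}\label{T-ineq}
h_k^2\leq(kT)^k\left(1+\eps_k+\Big(1+\frac1k\Big)^{k+1}T\right).
\end{equation}
For $k=2$ this reads $1\leq\frac{25}6T^2+\frac{27}2T^3$. The right-hand side is increasing in $T$ and equals $\frac{26}{27}$ at $T=\frac13$, so $C_2<\sqrt3$.

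For $k\geq3$, note that $1+\eps_k\leq e^{1/(2k)}$ and $(1+\frac1k)^{k+1}\leq e^{1+1/(2k)}$. If $T\leq1/e$, then \eqref{T-ineq} and \eqref{h-bound} give $(eT)^k\geq e^{-5/(6k)}$. In all cases, therefore,
\begin{equation}\label{Ck}
C_k^2\leq\exp\left(1+\frac5{6k^2}\right).
\end{equation}
This is less than $3$, because $1+\frac5{54}<1.093<\log3$.

We turn to the lower bounds, again with $\ell=n$. Take $y\in\{-1,1\}^n$ with $\sum_iy_i=\sqrt{n/3}+O(1)$. As $n\to\infty$ we have $ns_1^2\to\frac13$ and $(n-1)s_2=ns_1^2-1\to-\frac23$. Thus $T\to\frac13$ for $k=1$, and $C_1=\sqrt3$.

For general $k$, let $j$ be the even member of $\{k,k+1\}$. The balanced vector and \eqref{sigma-h} give $C_k\geq\sqrt j/h_j^{1/j}$, which tends to $\sqrt e$ by \eqref{h-bound}. Together with \eqref{Ck}, this proves $C_k\to\sqrt e$.
\end{proof}

\section{Proof of Theorem \ref{thm-exact}}

We keep the notation of Section \ref{main-sec}, with $\lambda=\frac{n-k+1}{k-1}$. It suffices to prove \eqref{exact} at the minimizer $y$.

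\subsection{The case $k\geq3$}
Here we can remove the factor $1+\eps_k$ from \eqref{IJ-bounds}. By \eqref{parts},
$$\E x=\E'x-\frac2k\E'\big(x(1-x)\big)\geq\frac{k-2}k\E'\big(x(1-x)\big).$$
Applying Cauchy--Schwarz directly to the definition of $I$, we obtain
\begin{align*}
I^2&\leq1-\E'x+\frac{2k+1}{k^2}\E'\big(x(1-x)\big)\\
&=1-\E x+\frac1{k^2}\E'\big(x(1-x)\big)\leq1-\left(1-\frac1{k(k-2)}\right)\E x.
\end{align*}
As $k\geq3$, this gives $I^2\leq1-\frac{k-1}k\E x$. By \eqref{IJ-bounds} we also have $J^2/\lambda\leq\frac{k-1}k\E x$. Hence \eqref{IJ} yields
$$\sigma_{n,k}^2\leq(I^2+J^2/\lambda)(u^2+\lambda v^2)\leq u^2+\lambda v^2,$$
as required.

\subsection{The case $k=2$}
Now $\lambda=n-1$ and $\sigma_{n,2}=\frac1{n-1}$. Put $N\coloneqq(n-1)s_2$ and $L\coloneqq-(n-1)(n-2)s_3$. The goal is
\begin{equation}\label{goal}
\frac{n-1}{(n-2)^2}L^2\geq1-N^2,
\end{equation}
so we may assume $|N|<1$. If $n=4$, then \eqref{amgm} and Lemma \ref{syms}(ii) give $4s_3^2\geq1-|N|$. Hence $1-N^2\leq8s_3^2$, while the left-hand side of \eqref{goal} is $27s_3^2$. From now on $n\geq5$.

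We claim that $y$ takes at most two values. If $y_i\neq y_j$, then subtracting the two corresponding equations \eqref{lagrange} gives $\xi S_1(y')+\eta S_2(y')=0$, where $y'$ is $y$ with these two coordinates deleted. Suppose that three coordinates are distinct, and let $y''$ consist of the remaining ones. Then
$$\xi\big(S_1(y'')+t\big)+\eta\big(S_2(y'')+tS_1(y'')\big)=0$$
for three values of $t$, and hence for all $t$. As $(\xi,\eta)\neq(0,0)$, this forces $S_2(y'')=S_1(y'')^2$. The sum of the squares of the entries of $y''$ is then $-S_1(y'')^2\leq0$. This is absurd, since these entries are non-zero.

If all $y_i$ had the same sign, Maclaurin's inequality would give $s_2\geq1$, contradicting $|N|<1$. So $y$ consists of $p\geq1$ copies of some $a>0$ and $q\geq1$ copies of some $-b<0$, with $a^pb^q=1$. Replacing $y$ by $-y$ if necessary, we may assume $\mu\coloneqq s_1\geq0$. Write
$$\gamma\coloneqq a-b,\qquad\mu_2\coloneqq\frac1n\sum_iy_i^2\geq1,\qquad V\coloneqq\mu_2-\mu^2.$$
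Then $N=n\mu^2-\mu_2$, which implies
$$n\mu^2\geq1+N,\qquad nV=(n-1)\mu_2-N\geq n-2.$$
Newton's identities and the relation $y_i^2=\gamma y_i+ab$ give two expressions for $L$:
\begin{equation}\label{L-form}
L=2V(n\mu-\gamma)-(n-2)\mu N=\mu\big(2(n-1)ab-nN\big)+2\gamma N.
\end{equation}

In most cases we will show that
\begin{equation}\label{L-bound}
L\geq(n-2)\mu\left(\frac{n-3}{n+1}+1-N\right).
\end{equation}
This implies \eqref{goal}, because AM--GM and $n\geq5$ then give
$$\frac{n-1}{(n-2)^2}L^2\geq4(n-1)\mu^2\frac{n-3}{n+1}(1-N)\geq\frac{4(n-1)(n-3)}{n(n+1)}(1-N^2)\geq1-N^2.$$

Suppose first that $\gamma\leq0$ or $p>q$. Then $\gamma\leq\frac{2n}{n+1}\mu$. This is clear if $\gamma\leq0$, and otherwise it follows from $n\mu=pa-qb\geq p\gamma\geq\frac{n+1}2\gamma$. The first expression in \eqref{L-form} now gives \eqref{L-bound}.

We are left with $\gamma>0$ and $p\leq q$. In this case $a>1$, so $ab=a^{1-p/q}\geq1$. If $N\geq0$, the second expression in \eqref{L-form} gives
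$$L\geq\mu(2n-2-nN)\geq(n-2)\mu(2-N),$$
and \eqref{L-bound} follows again.

Finally, let $N=-\nu$ with $0<\nu<1$, and put $t\coloneqq\frac{n-1}n\in[\frac45,1)$. Then \eqref{L-form} gives $L\geq(2t+\nu)n\mu-2\nu\gamma$. Since $\sum_i\log|y_i|=0$, we have
$$n(\mu_2-1)=\sum_i\big(y_i^2-1-2\log|y_i|\big)\geq p(a-1)^2+q(1-b)^2\geq\frac{pq}n\gamma^2\geq t\gamma^2.$$
Therefore $(n\mu)^2\geq n(1-\nu)+t\gamma^2$. Put $G\coloneqq2t+\nu$, $H\coloneqq2\nu/\sqrt t$ and $\tau\coloneqq\nu/t\in[0,\frac54]$. Then
$$G^2-H^2\geq t^2\big((2+\tau)^2-5\tau^2\big)\geq2t^2.$$
By Cauchy--Schwarz,
$$L\geq G\sqrt{n(1-\nu)+t\gamma^2}-H\sqrt t\,\gamma\geq\sqrt{(G^2-H^2)\,n(1-\nu)}.$$
We conclude that
$$\frac{n-1}{(n-2)^2}L^2\geq\frac{2(n-1)^3}{n(n-2)^2}(1-\nu)\geq2(1-\nu)\geq1-\nu^2.$$
This is \eqref{goal}, and the proof of Theorem \ref{thm-exact} is complete. \qed

\end{document}
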